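\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\M}{\mathsf M}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
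\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\tr}{tr}

\title{The integral monodromy of cyclic covers of the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the monodromy group of the family of cyclic covers of the projective line with given degree and inertia type, acting on the full adelic Tate module of the Jacobian. The covers need not be totally ramified, and the primes dividing the degree are included. We assume that every nontrivial subcover has at least five branch points, and that none has the form $y^6=f(x)$ with $f$ a separable sextic. The bound five and the exception are both necessary for the statement.
{\bf keywords} monodromy, cyclic cover, Jacobian, braid group, unitary group
\end{abstract}

\section{Introduction}

Given a family of smooth proper curves, the fundamental group of the base acts on the Tate modules $T_\ell J$ of the Jacobian $J$ of a fiber. Its image on $T_\ell J$ is the $\Z_\ell$-monodromy of the family, and its image on $\widehat H=\prod_\ell T_\ell J$ is the adelic monodromy. Achter and Pries \cite{AP} studied the $\Z_\ell$-monodromy of cyclic covers of the line of degree $2$ for $\ell\ge3$, and of degree $3$ for $\ell\ge5$. This paper treats every degree, and all primes at once.

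Fix $d\ge2$ and a vector $a=(a_1,\dots,a_n)$ of nonzero elements of $\Z/d$ which generate $\Z/d$ and sum to zero. Consider the curves
\[
C:\quad y^d=\prod_{i=1}^n(x-b_i)^{a_i}
\]
as the distinct points $b_i$ vary, and let $A=\langle t\rangle\cong\Z/d$ be the covering group. For each divisor $e>1$ of $d$, the subcover $C_e$ of degree $e$ has $n_e=\#\{i:e\nmid a_i\}$ branch points. Our hypothesis is:
\begin{itemize}
\item[$(*)$] $n_e\ge5$ for every divisor $e>1$ of $d$; and if $6\mid d$, the nonzero entries of $a\bmod 6$ do not form the vector $\pm(1,1,1,1,1,1)$.
\end{itemize}

An automorphism $g$ of $\widehat H$ commuting with $A$ has two kinds of invariants. First, it has a determinant $\det_e(g)$ on $\widehat H\otimes_{\Z[A]}\Q(\zeta_e)$. Second, for each subgroup $B\subseteq A$, it acts on the finite group $\pi_0(J^B)$ of components of the fixed locus of $B$. A $B$-invariant divisor $D$ of degree zero, supported on the ramification points, has a class $[D]_B$ in this group. A vector $\lambda\in\prod_i\Z/\gcd(a_i,d)$ permutes the ramification points, acting by $t^{\lambda_i}$ above $b_i$. Let $G(a)$ be the group of symplectic automorphisms $g$ of $\widehat H$ which commute with $A$ and satisfy, for some $\lambda$ and some $\delta\in\Z/d$,
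\begin{align}
g[D]_B&=[\lambda D]_B&&\text{for all $B$ and $D$},\label{G1}\\
\det\nolimits_e(g)&=\zeta_e^{\,\delta-\sum_{e\mid a_i}\lambda_i}&&\text{for all divisors $e>1$ of $d$}.\label{G2}
\end{align}

\paragraph{Theorem \ref{main}}
{\it If $a$ satisfies $(*)$, the adelic monodromy group of the family is $G(a)$. For every prime $\ell$, the $\Z_\ell$-monodromy is the group defined by the same conditions on $T_\ell J$.}

\medskip
The theorem is stated over $\mathbb C$. Its prime-to-$p$ part holds over every algebraically closed field of characteristic $p\nmid d$. For prime degree it takes the following form.

\paragraph{Corollary \ref{prime}}
{\it Let $d$ be an odd prime and $n\ge5$, and let $U_\ell$ be the centralizer of $A$ in $\Sp(T_\ell J)$. The $\Z_\ell$-monodromy is $\{g\in U_\ell:\det_d(g)\in\mu_d\}$ if $\ell\ne d$. If $\ell=d$, it is the subgroup of this group on which $g\equiv1\bmod(1-t)$.}

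\medskip
For $d=3$ this supplies the primes $2$ and $3$. It also corrects \cite[Thm.~3.9]{AP}, where the determinant is omitted: for $\ell\ge5$, the special unitary group found there has index $3$ in the monodromy group, and index $6$ if the branch points are not labeled.

A'Campo \cite{AC} found the monodromy on $H_1(C,\Z)$ for $d=2$. Combining Theorem \ref{main} with Venkataramana's arithmeticity theorem \cite{Ve} gives an analogue in every degree.

\paragraph{Corollary \ref{discrete}}
{\it Suppose that every $a_i$ is prime to $d$ and that $n\ge2d+1$. The monodromy group on $H_1(C,\Z)$ consists of all symplectic automorphisms $g$ which commute with $A$, satisfy $g\equiv1\bmod(1-t)$, and have $\det_e(g)=\zeta_e^\delta$ for all $e$ and some $\delta$.}

\medskip
The closest earlier work is that of Rains \cite{Ra}. He considers the Prym variety, that is, the new part of $J$. Away from the primes at which the residual representation is reducible, he shows that its monodromy lies between a unitary group and its derived group when the rank is at least $5$, and he analyzes ranks $3$ and $4$. He also treats one-parameter families, bases of higher genus and wild covers, which we do not. Nesterov \cite{Ne} proves a big monodromy theorem modulo primes, and Goodman \cite{Go} studies Galois images of superelliptic curves. At a prime dividing the degree, Garnek \cite{Ga} determines the $\ell$-adic Galois image for suitable curves $y^\ell=f(x)$ up to the determinant. Salter \cite{Sa} proves that the Burau image on at least five strands is $(t-1)$-adically dense in a unitary group.

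Theorem \ref{main} goes beyond these results in three respects. It concerns the whole Jacobian, whose Tate module at $\ell\mid d$ need not split into those of Prym varieties. It includes the primes with reducible residual representation, for any inertia type. Finally, it gives the group exactly. We do not determine the monodromy when $(*)$ fails; Remark \ref{sharp} shows that the answer can then be different.

The proof takes one block of $\Z_\ell[A]$ at a time. On a nonprincipal block we compute the residual image with Wagner's classification and then lift it, as in \cite{Ra}. Branch points that are invisible modulo $\ell$ are then added one by one. This step uses degeneration, as in \cite{AP}, and Eichler transformations, as in the theory of vanishing lattices \cite{Ja}. On the principal block the monodromy is a pro-$\ell$ group. There we use the $(t-1)$-adic filtration, as in \cite{Sa}, but for a form which may be degenerate modulo $\ell$.

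\section{Curves with $\Z/d$-action}

\subsection{Families of covers}

Represent the $a_i$ by integers with $\sum a_i=0$. The base of the family is the space of $n$ distinct ordered points of $\mathbb A^1$, whose fundamental group is the pure braid group $P$. The points of $C$ above $\infty$ extend to sections. So $P$ acts on $H=H_1(C,\Z)$ through the lifts of braids which fix those points. Let $\Gamma$ be its image. We have $\widehat H=H\otimes\widehat\Z$ and $\pi_0(J^B)=H^1(B,H)$.

\begin{lemma}\label{classes}
Every element of $\pi_0(J^B)$ has the form $[D]_B$.
\end{lemma}

\begin{proof}
Since $B$ is cyclic, a $B$-invariant line bundle admits a linearization. By Hilbert's Theorem 90, it is then represented by a $B$-invariant divisor. Such a divisor is a pullback from $C/B$ plus a divisor supported on the ramification points. Pullbacks of degree zero lie in the identity component of $J^B$. Subtracting one of these, we may move the first summand to the fiber above $b_1$.
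\end{proof}

\subsection{Homology and braids}\label{model}

We recall the Gassner representation. Let $\cO$ be a commutative $\Z[t^{\pm1}]$-algebra with an involution such that $\bar t=t^{-1}$. Put
\[
t_i=t^{a_i},\qquad u_i=1-t_i,\qquad u=1-t .
\]
Choose standard loops $x_1,\dots,x_n$ around the $b_i$, based at $\infty$, with product $1$. Their lifts form a basis, again written $x_i$, of the module of chains $\cO^n$. The lift of $x_1\cdots x_n$ is $w=\sum_i t_1\cdots t_{i-1}x_i$. Define
\[
\partial z=\sum_iu_iz_i,\qquad L=L(a)=\ker\partial/\cO w,\qquad
h(z,z')=\sum_j\bar u_j\bar z'_j\Big(z_j+\sum_{i<j}u_iz_i\Big).
\]
We have $h(z,z')+\overline{h(z',z)}=\partial z\,\overline{\partial z'}$ and $h(w,z')=\overline{\partial z'}$. Hence $h$ induces a skew-Hermitian form on $L$. For $\cO=\Z[A]$, the module $L$ is the homology of $C$ with its ramification points removed. Counting crossings at the points above $\infty$ shows that $\pm h$ is the equivariant intersection form. The quotient of $L$ by its radical is $H$.

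A pure braid $g$ sends the loop $x_j$ to a conjugate $p_jx_jp_j^{-1}$. We normalize $p_j$ so that $x_j$ has exponent sum zero in it. For $i\ne j$, the exponent sum of $x_i$ in $p_j$ is the linking number $l_{ij}=l_{ji}$. The action on chains preserves $\partial$, $w$ and the form on $L$, and is given by
\begin{equation}\label{action}
gx_j=t^{\lambda_j(g)}x_j+u_j[p_j],\qquad
\lambda_j(g)=\sum_{i\ne j}l_{ij}a_i,\qquad [p_j]\equiv\sum_{i\ne j}l_{ij}x_i \bmod u .
\end{equation}
Here $[p_j]$ is the lift of $p_j$. On the fiber of $C$ above $b_j$, the braid acts by $t^{\lambda_j(g)}$. Put $\delta(g)=\sum_j\lambda_j(g)$.

Let $\tau_I$ be a Dehn twist about a curve enclosing the points indexed by $I$. The group $P$ is generated by twists $\tau_{ij}$ about pairs. By changing the system of loops, we may put the indices in any order and any such curve in standard position. With $\gamma_i=u_{i+1}x_i-u_ix_{i+1}$,
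\begin{equation}\label{pair}
\tau_{i,i+1}z=z+(z_{i+1}-t_iz_i)\gamma_i,\qquad
h(z,\gamma_i)=-\bar u_i\bar u_{i+1}(z_{i+1}-t_iz_i).
\end{equation}
Thus $\det\tau_{ij}=t_it_j$, and $\det g=t^{\delta(g)}$ on chains. If $t_i=t_{i+1}$, the half twist is given by the first formula with $x_i-x_{i+1}$ in place of $\gamma_i$. It has determinant $-t_i$.

For $I=\{1,\dots,r\}$, let $z_I$ be the part of $z$ supported on $I$, and put $a_I=\sum_Ia_i$ and $t_I=t^{a_I}$. Then
\begin{equation}\label{twist}
\tau_Iz=t_Iz_I+(z-z_I)+\partial(z_I)\,w_I .
\end{equation}
We use three cases of this formula.
\begin{itemize}
\item If $1-t_I$ is a unit, then $\tau_I$ acts as $t_I$ on the cycles supported on $I$, and trivially on a complement.
\item If $t_I=1$, then $\tau_I$ is the transvection $z\mapsto z+\partial(z_I)w_I$.
\item If $I$ omits only the index $i$, then $\tau_I$ acts on $L$ as the scalar $t_i^{-1}$.
\end{itemize}
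The last case shows that $A\subseteq\Gamma$. The moduli stack of labeled covers is an $A$-gerbe over $\mathcal M_{0,n}$, and $P$ surjects onto $\pi_1(\mathcal M_{0,n})$. So $\Gamma$ is also the monodromy group of that stack.

\subsection{Blocks}

Let $q$ be the largest power of the prime $\ell$ dividing $d$. A \emph{block} $\fb$ is a minimal direct factor $R$ of $\Z_\ell[A]$ that is stable under the involution. Let $\fm$ be its Jacobson radical and $k=R/\fm$. The image $\zeta$ of $t$ in $k$ has order $e$ dividing $d/q$. Let $k_0\subseteq k$ be the fixed field of the involution. If $e\le2$ then $k=\F_\ell$. If $e\ge3$, then $k$ is either a quadratic extension of $k_0$ or the product $k_0\times k_0$. We have $\widehat H=\prod_\fb H_\fb$, where $H_\fb=H\otimes_{\Z[A]}R$.

The block is \emph{principal} if $e=1$. In that case $H_\fb=0$ unless $\ell\mid d$, so we assume $\ell\mid d$. Set
\[
(\cO,\varpi)=(\Z_\ell[[u]],\,u)\quad\text{if $\fb$ is principal},\qquad (\cO,\varpi)=(R,1)\quad\text{otherwise}.
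\]
An index $i$ is \emph{good} if $u_i\in\varpi\cO^\times$, and \emph{bad} otherwise. Being good means that $\ell\nmid a_i$ in the principal case, and that $e\nmid a_i$ otherwise. Write $m+2$ for the number of good indices. Under $(*)$ we have $m\ge3$.

The $\cO$-module $L$ is free of rank $n-2$, and $H_\fb$ is the quotient of $L\otimes_\cO R$ by its radical. In the principal case this needs a comment. A cycle over $R$ can be lifted to a cycle over $\cO$ after adding a multiple of $(1+t+\dots+t^{q-1})x_i$ with $i$ good, and this class vanishes in $H_\fb$.

\subsection{Degeneration}

The next lemma describes the collision of a bad branch point with a good one.

\begin{lemma}\label{merge}
\begin{enumerate}
\item[(a)] If every index is good, then $\varpi^{-1}h$ is unimodular on $L$.
\item[(b)] Suppose that $1$ is good and $2$ is bad. Put $a'=(a_1+a_2,a_3,\dots,a_n)$ and $v=\gamma_1/\varpi$. Then
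\[
L(a)=\cO v\perp L(a'),\qquad h(v,v)\in u_2\cO^\times .
\]
Braids obtained by doubling the first strand act on $L(a')$ in the usual way, and multiply $v$ by powers of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the matrix of $\varpi^{-1}h$ on $\cO^n$ is triangular with units on the diagonal, and $\ker\partial$ is the orthogonal of $w$.

In (b), put $x'=x_1+t_1x_2$. The change of basis from $(x_1,x_2)$ to $(v,x')$ has unit determinant $(1-t_1t_2)/\varpi$. The span of $x',x_3,\dots,x_n$ contains $w$, and on it $\partial$ and $h$ are those attached to $a'$. By \eqref{pair}, this span is orthogonal to $v$, and $h(v,v)=\bar u_1\bar u_2(1-t_1t_2)/\varpi\bar\varpi$. A doubled braid conjugates $x_1$ and $x_2$ by the same loop, which gives the last assertion.
\end{proof}

\section{Monodromy groups}

From now on we assume $(*)$, except in Remark \ref{sharp}.

\subsection{Definition of monodromy}

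The adelic monodromy group $\M$ is the closure of $\Gamma$ in $\Aut(\widehat H)$. The base of the family has a smooth compactification over $\Z$ whose boundary has relative normal crossings. By Abhyankar's lemma and the specialization theorem for tame fundamental groups \cite[XIII]{SGA}, the geometric prime-to-$p$ monodromy in characteristic $p\nmid d$ is the prime-to-$p$ projection of $\M$.

Let $S\subseteq G(a)$ be the subgroup satisfying \eqref{G1} and \eqref{G2} with $\lambda=0$ and $\delta=0$. By Lemma \ref{classes}, its elements act trivially on all the groups $H^1(B,H)$. If $B=\langle t^s\rangle$, then $H^1(B,H)$ is the kernel of the norm of $B$ modulo $(1-t^s)H$. An element $x$ lies in that kernel exactly when $h(x,H)\subseteq(1-t^s)\Z[A]$. Therefore $S=\prod_\fb S_\fb$, where $S_\fb$ consists of the isometries $g$ of $H_\fb$ which have determinant one on each eigenspace of $t$ and satisfy, for all $s$ and $x$,
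\begin{equation}\label{defS}
h(x,H_\fb)\subseteq(1-t^s)R\quad\Longrightarrow\quad(g-1)x\in(1-t^s)H_\fb .
\end{equation}

\begin{lemma}\label{invariants}
A braid $g\in P$ satisfies \eqref{G1} and \eqref{G2} with $(\lambda,\delta)=(\lambda(g),\delta(g))$. Moreover $G(a)=\Gamma S$, and the same holds for the groups defined on a single $T_\ell J$.
\end{lemma}

\begin{proof}
Condition \eqref{G1} follows from the action on the ramification points. On the $\zeta_e$-eigenspace, $\tau_{ij}$ has determinant $\zeta_e^{a_i+a_j}$ if $e\nmid a_i$ and $e\nmid a_j$, and is trivial otherwise. This agrees with \eqref{G2}.

Let $p\mid d$ be prime, and suppose that $a_1,a_2,a_3$ are prime to $p$. The $p$-part of $\lambda_j$ is trivial unless $p\mid a_j$. So the twists $\tau_{1j}$ realize every $p$-part of $\lambda$. The product $\tau_{12}\tau_{13}\tau_{23}^{-1}$ has trivial $p$-part of $\lambda$, and has $\delta=2a_1$. Thus braids realize every pair $(\lambda,\delta)$, subject only to the relation $\delta\equiv\sum_{2\mid a_i}\lambda_i\bmod 2$ when $d$ is even. This relation follows from \eqref{G2}, because a symplectic map has $\det_2=1$.
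\end{proof}

It remains to prove that $S\subseteq\M$.

\subsection{Monodromy over finite fields}

For a $d$th root of unity $\zeta\ne1$ in $\overline\F_\ell$, let $\rho_\zeta$ be the representation of $P$ on $L\otimes\overline\F_\ell$ modulo its radical, with $t=\zeta$. It is obtained by forgetting the bad strands, and has dimension $m\ge3$. Its dual is $\rho_{\zeta^{-1}}$.

\begin{lemma}\label{rigid}
The representation $\rho_\zeta$ is irreducible. If $\rho_\zeta$ and $\rho_{\zeta'}$ are projectively equivalent, then $\zeta=\zeta'$.
\end{lemma}

\begin{proof}
Discard the bad indices. By \eqref{pair}, $\tau_{i,i+1}-1$ sends $\gamma_{i\pm1}$ to nonzero multiples of $\gamma_i$. In particular, adjacent twists do not commute. An invariant subspace either contains some $\gamma_i$, hence all of them, or is killed by all the functionals $z_{i+1}-t_iz_i$, hence is zero.

Each $\tau_{ij}$ has the eigenvalue $1$ with multiplicity greater than $m/2$. So a projective equivalence is a linear one. Comparing the scalar twists gives $\zeta^{a_i}=\zeta'^{a_i}$ for all $i$.
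\end{proof}

A \emph{homology} is a diagonalizable pseudo-reflection. We use the following theorem of Wagner \cite{Wa}.

\begin{quote}\it
Let $m\ge3$, and let $N\subset\GL_m(\overline\F_\ell)$ be a finite irreducible primitive group generated by homologies of order greater than $2$. Then, up to conjugacy, $\SL_m(q_0)\subseteq N\subseteq\GL_m(q_0)$ or $\SU_m(q_0)\subseteq N\subseteq\GU_m(q_0)$ for some power $q_0$ of $\ell$; or else $m\le4$, the homologies have order $3$, and the projective image of $N$ is isomorphic to $\PGU_m(2)$.
\end{quote}

Fix a nonprincipal block. Let $V$ be the quotient of $H_\fb/\fm H_\fb$ by its radical, and put $G_k=\SU(V)$. This group is $\Sp_m(\F_\ell)$ if $e=2$, and is $\SL_m(k_0)$ if $k=k_0\times k_0$. It is quasisimple unless $(\ell,e,m)=(2,3,3)$, when it is $\SU_3(2)$. The next result overlaps with \cite{Ra}. We include a proof because we need the small ranks under precisely the hypothesis $(*)$.

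\begin{proposition}\label{residual}
The image $\bar\Gamma$ of $P$ in $\Aut(V)$ contains $G_k$.
\end{proposition}

\begin{proof}
For $e=2$ this is \cite[Thm.~3.4]{AP}. Let $e\ge3$, discard the bad indices, and view $\bar\Gamma$ as the image of $\rho_\zeta$ over $F=\F_\ell(\zeta)$.

If all products $t_it_j$ equal $\pm1$, then $e=4$ and every $t_i$ has order $4$. In this case, let $\Gamma^+$ be generated by $\bar\Gamma$ and the half twists exchanging points with $t_i=t_j$. These are homologies of order $4$, and they normalize $\bar\Gamma$. In all other cases put $\Gamma^+=\bar\Gamma$. Let $N\ne1$ be the normal subgroup generated by the homologies of order greater than $2$ in $\Gamma^+$.

A pseudo-reflection which permutes the summands of a direct sum nontrivially exchanges two lines and has determinant $-1$. Suppose $N$ were reducible. Its irreducible summands would be pairwise nonisomorphic, since a homology acts nontrivially on only one of them. They would be permuted transitively by $\Gamma^+$, and so would be lines. Hence all pseudo-reflections in $\Gamma^+$ of determinant $\ne-1$ would commute. In the case with half twists this is false, because three of the $t_i$ are equal. In the other case it implies that the pairs with $t_it_j\ne-1$ are disjoint. As $n\ge5$, some three indices then have all products equal to $-1$. These three $t_i$ equal one square root of $-1$, and so does every other $t_j$, contrary to assumption. Thus $N$ is irreducible. The same observation shows that it is primitive, so Wagner's theorem applies.

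Suppose first that the derived group $N'$ is $\SL_m(q_0)$ or $\SU_m(q_0)$. By Schur's lemma, the $q_0$-Frobenius twist of $\rho_\zeta$ is projectively equivalent to $\rho_\zeta$ or to its dual, respectively. Lemma \ref{rigid} gives $\zeta^{q_0}=\zeta$ or $\zeta^{q_0}=\zeta^{-1}$. The traces of $N'$ lie in $F$, so $F$ is $\F_{q_0}$ or $\F_{q_0^2}$, respectively. In the first case $k$ is not a field, since $\SL_m(F)$ preserves no Hermitian form. In the second case $k=F$. Thus $N'=G_k$ in both cases. If $\bar\Gamma\ne\Gamma^+$, then $\ell$ is odd and $N'$ is quasisimple, so the nonscalar normal subgroup $\bar\Gamma$ contains $N'$.

In Wagner's remaining case, $n\le6$ and every $t_it_j$ lies in $\{\pm1\}\cup\mu_3$. If $\ell=2$, then $e=3$ and $\bar\Gamma\subseteq\GU_m(2)$ has full projective image, so it contains $G_k$. Suppose that $\ell$ is odd. Then $3\mid e\mid12$ and $\ell\ge5$. Since $n_3\ge5$, three of the $t_i$ have the same nontrivial $3$-part. Their $2$-parts are pairwise inverse, hence equal to $\pm1$, and it follows that $e\mid6$. By $(*)$, the vector $a\bmod e$ is, up to sign and order,
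\[
(1^4,2),\ (1^6),\ (1^3,2^3)\quad\text{for }e=3,\qquad (1^3,5^3),\ (1^4,5,3)\quad\text{for }e=6,
\]
where exponents denote repetition. In each case there is a set $I$ of size $2$ or $3$ with $t_I=1$ whose complement contains two entries equal to $1$. So $\bar\Gamma$ contains a transvection commuting with a homology of order $3$. An element centralizing the projective image of $N$ commutes with its homologies, and hence is scalar. Therefore $\PGU_m(2)$ has an automorphism of order $3\ell$. This is impossible: $\Aut\PGU_3(2)$ has order $432$, while $\Aut\PGU_4(2)=W(E_6)$ has order $2^73^45$ and no element of order $15$.
\end{proof}

\subsection{Degeneration and monodromy}

We keep a nonprincipal block. There is $\theta\in R$ with $\theta+\bar\theta=1$. Put $\pi=t^e-1$. Then $\fm=(\ell,\pi)$ and $\bar\pi\equiv-\pi\bmod\fm^2$, and $\pi=0$ if $\ell\nmid d$.

\begin{lemma}\label{subset}
There is a set $I$ of indices, containing at least two good indices and omitting at least two, such that $e\nmid a_I$ and, if $\ell\mid d$, also $\ell\nmid a_I$.
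\end{lemma}

\begin{proof}
Write $\alpha$ and $\beta$ for $a\bmod e$ and $a\bmod\ell$, extended additively to sets. Some set $I_0$ of two or three good indices has $\alpha(I_0)\ne0$. This settles the case $\ell\nmid d$. Assume that $\ell\mid d$ and that no $I$ exists. Comparing $I_0$ with $I_0\cup\{j\}$ shows that $\beta_j=0$ for every bad $j$. So the support $E$ of $\beta$ consists of good indices, and $|E|\ge5$.

Every pair in $E$ is killed by $\alpha$ or by $\beta$. The graph of pairs killed by one of them is bipartite unless it contains a triangle, and two bipartite graphs cannot cover $K_5$. So we may write $\{\varphi,\psi\}=\{\alpha,\beta\}$ and assume that $1,2,3\in E$, with $\varphi_1=\varphi_2=\varphi_3$ of order two. Then $\psi(\{1,2,3\})=0$.

Suppose that a good index $j$ has $\varphi_j\ne\varphi_1$. Then $\psi_1=\psi_2=-\psi_j$, so $\psi(\{1,2,j\})\ne0$, which forces $\varphi_j=0$. Hence $j\notin E$ and there are at least six good indices. But then $I=\{1,2,3,j\}$ works.

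So $\varphi$ is constant on the good indices, whose number is therefore even. Now $\psi$ kills every triple of good indices, so it is constant of order three on them. If there were eight or more, any five would form a set $I$. Thus there are six, $\{e,\ell\}=\{2,3\}$, and $a\bmod6$ is the vector excluded by $(*)$.
\end{proof}

Let $\fg^-$ and $\fg^+$ be the traceless skew-adjoint and the traceless self-adjoint endomorphisms of $V$.

\begin{lemma}\label{lie}
If $X\in\operatorname{End}(V)$ is not scalar, then $gXg^{-1}-X$ is not scalar for some $g\in G_k$. A $G_k$-stable additive subgroup of $\fg^\pm$ containing a nonscalar element equals $\fg^\pm$.
\end{lemma}

\begin{proof}
If all $gXg^{-1}-X$ are scalar, they define a homomorphism from $G_k$ to the traceless scalars. It is zero, since either $G_k$ is perfect or $(\ell,m)=(2,3)$. So $X$ is scalar. By duality, $\fg^\pm$ has no nonzero quotient with trivial action.

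Modulo scalars, $\fg^\pm$ is a $k_0$-form of an irreducible module of the algebraic group. Its highest weight is the highest root, or the second fundamental weight for $\fg^+$ when $e=2$. These weights are $\ell$-restricted. By Steinberg's restriction theorem \cite{St}, the $[k_0:\F_\ell]$ Frobenius twists of this module are irreducible and pairwise nonisomorphic under $G_k$. So it is irreducible over $\F_\ell$. A subgroup as in the statement therefore gives a quotient of $\fg^\pm$ with trivial action, which must vanish.
\end{proof}

Fix $I$ as in Lemma \ref{subset}. We consider all vectors $a'$ obtained from $a$ by repeatedly merging a bad index into a good index on the same side of $I$. Merging changes neither $V$ nor the properties of $I$. Let $H(a')$ be $L(a')$ modulo its radical, and define $S(a')$ in the same way as $S_\fb$. Let $\M(a')$ be the closure of the image of the pure braid group on $H(a')$. For a profinite group $X$, write $X^\infty$ for the intersection of its closed lower central series.

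\begin{proposition}\label{nonprincipal}
For every such $a'$ we have $S(a')\subseteq\M(a')^\infty$. The group $S(a')$ is topologically perfect unless $(\ell,e,m)=(2,3,3)$.
\end{proposition}

\begin{proof}
We drop the prime from the notation and use induction on the number of bad indices.

\emph{Step 1: no bad indices.} Here $H(a)$ is free and unimodular, and $S(a)=\SU(H(a))$. We show that a closed normal subgroup $N$ of $\M(a)$ which lies in $S(a)$ and maps onto $G_k$ equals $S(a)$. By Proposition \ref{residual}, this applies to every term of the lower central series after the first. (In the exceptional case, $\bar\Gamma=\GU_3(2)$ and $[\GU_3(2),\SU_3(2)]=\SU_3(2)$.) It then applies to the closed commutator subgroup of $S(a)$ when $G_k$ is perfect.

Choose a $k$-basis of $\fm^r/\fm^{r+1}$ consisting of monomials $\ell^i\pi^j$. The $r$th congruence quotient of $S(a)$ lies in the sum of the corresponding spaces $\ell^i\pi^j\fg^{\pm}$, with the sign $-$ for even $j$ and $+$ for odd $j$. By Lemma \ref{lie}, the brackets $[\fg^{\epsilon},\fg^{\epsilon'}]$ span $\fg^{-\epsilon\epsilon'}$. So, by taking commutators, it suffices to show that $N$ covers $\ell\fg^-+\pi\fg^+$ when $r=1$.

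If $\ell\mid d$, then \eqref{twist} gives $\tau_I^e\equiv1+a_I\pi\Pi\bmod\fm^2$, where $\Pi$ is a nonscalar projector. By Lemma \ref{lie}, the commutators of this element with $N$ generate $\pi\fg^+$.

In the same way, it now suffices to find an element of $\M(a)$ which is trivial modulo $\fm$ and nonscalar modulo $(\pi,\ell^2)$. If $e\le4$, inspection gives a set $I'$ with $2\le|I'|\le n-2$ and $e\mid a_{I'}$. Then $\tau_{I'}$ is a transvection modulo $\pi$, nontrivial modulo $\fm$, and $\tau_{I'}^\ell$ works.

If $e\ge5$, then $\ell\ge5$ or $|k_0|>\ell$. We check directly the case of the lifting theorem (\cite{Va}, as corrected in \cite{Ra}) that is needed. Suppose no such element exists, and work in a local factor of $R/(\pi,\ell^2)$. In a suitable basis, $G_k$ contains $1+c\nu$ for all $c\in k_0^\times$, where $\nu$ is the matrix unit $E_{1m}$. Lift it to $g_c=(1+\ell X_c)(1+\tilde c\nu)\in\M(a)$. Put
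\[
\Delta_cX=(\Ad(1+c\nu)-1)X=c[\nu,X]-c^2\nu X\nu .
\]
Since $g_c^\ell$ and $[g_c,g_{c'}]$ are scalar, so are the matrices
\[
c\nu+\Delta_c^{\ell-1}X_c\qquad\text{and}\qquad\Delta_cX_{c'}-\Delta_{c'}X_c .
\]
Their $(2,2)$ entries vanish, so both are zero. For $\ell\ge5$ this is absurd, as $\Delta_c^3=0$. Put $\xi_c=(X_c)_{m1}$ and $\eta_c=(X_c)_{mm}-(X_c)_{11}$. For $\ell=3$, the first equation gives $\xi_c=-1/c$ and the second gives $c\xi_{c'}=c'\xi_c$. So $c^2=c'^2$ for all $c,c'$, and $|k_0|=3$. For $\ell=2$, the first gives $\xi_c=0$ and $\eta_c=1$, and the second gives $c=c'$. So $|k_0|=2$. Both conclusions are contradictions.

\emph{Step 2: producing Eichler transformations.} Order the indices so that $2$ is bad, $1$ is good and on the same side of $I$ as $2$, and $3$ is good. If $m=3$, we also arrange that $t_1t_3\not\equiv1\bmod\fm$. This is possible. Indeed, if two good indices $i$ each had $t_it_j\equiv1$ for all good $j\ne i$, then $e$ would be $2$ and $m$ would be even.

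Merge $2$ into $1$ to get $a'$. By Lemma \ref{merge}, $H(a)=Rv\perp H(a')$, and $h(v,v)=\varepsilon u_2$ with $\varepsilon$ a unit. Extend the elements of $S(a')$ by the identity on $v$. Commutators of doubled braids fix $v$, so $S(a')\subseteq\M(a)^\infty$ by induction. Put $\tau=\tau_{23}$, and let $\Sigma\subseteq S(a)$ be generated by $S(a')$ and $\tau S(a')\tau^{-1}$. It suffices to prove that $\Sigma=S(a)$.

On $H(a')$ we have $\tau x=x+\phi(x)\gamma_2$. By \eqref{pair}, $\phi$ is a unit multiple of $h(\cdot,\gamma')$, where $\gamma'$ is the vector $\gamma_1$ attached to $a'$. The image of $\gamma'$ in $V$ is unimodular, and it is anisotropic if $m=3$. So it is orthogonal to a hyperbolic plane in $V$. By Hensel's lemma, there are isotropic vectors $f,f'\in\ker\phi$ with $h(f,f')=1$. The functional $\phi$ maps their orthogonal complement in $H(a')$ onto $R$.

For $y\perp f$ and $c-\bar c=h(y,y)$, the Eichler transformation
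\begin{equation}\label{eichler}
E(f,y,c)\colon x\longmapsto x+h(x,f)y+h(x,y)f+c\,h(x,f)f
\end{equation}
lies in $S(a)$. One can take $c=\theta h(y,y)$. The vectors $y$ for which these transformations lie in $\Sigma$ form a group containing $H(a')\cap f^\perp$. For $y$ in this submodule,
\[
\tau E(f,y,c)\tau^{-1}=E(f,y+\phi(y)\gamma_2,c).
\]
So the group contains $R\gamma_2$. The coefficient of $v$ in $\gamma_2$ is the unit $-u_3/(1-t_1t_2)$. Hence $\Sigma$ contains every $E(f,y,c)$, and likewise every $E(f',y,c)$.

\emph{Step 3: transitivity.} Let $g\in S(a)$. By \eqref{defS},
\[
gv=v+u_2(\alpha f+\beta f'+y)\qquad\text{with } y\perp f,f' .
\]
Applying $E(f',rv,\theta h(rv,rv))$ changes $\beta$ by $\bar r\varepsilon$ modulo $\fm$, so we may assume that $\beta$ is a unit. Applying $E(f,y/\beta,c)$, we may assume also that $y=0$. Put $z=\alpha/\beta$. Since $h(gv,gv)=h(v,v)$, we have $u_2\bar u_2(z-\bar z)=0$. The ring $R$ is reduced, so $u_2(z-\bar z)=0$. Applying $E(f,0,\theta z+\bar\theta\bar z)$ now gives $gv=v+u_2\beta f'$. This is the image of $v$ under $E(f',rv,c)$ with $\bar r=\beta/\varepsilon$.

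Thus, after multiplying $g$ by an element of $\Sigma$, we have $gv=v$. Then $g$ preserves $v^\perp=H(a')$ and belongs to $S(a')$.
\end{proof}

\subsection{Monodromy on the principal block}

Let $\ell\mid d$ and $\cO=\Z_\ell[[u]]$. Then $R=\cO/(F)$ with $F=t^q-1$. By Lemma \ref{merge},
\[
L=L_0\perp\bigoplus_{j\text{ bad}}\cO v_j ,
\]
where the last sum is orthogonal, $u^{-1}h$ is unimodular on $L_0$, and $h(v_j,v_j)\in u_j\cO^\times$. Complete the $v_j$ to a basis $(v_i)$ by adding a basis of $L_0$. Put $\omega_i=u$ for the basis vectors of $L_0$, and $\omega_j=u_j$ for the others. Write $h(x,y)=y^*\Omega x$. Then $\Omega=\Omega_0D=D\Omega_0$, where $D=\operatorname{diag}(\omega_i)$ and $\Omega_0$ is invertible and block diagonal.

Let $\cV$ be the pro-$\ell$ group of isometries $g$ of $L$ with $(g-1)v_i\in\omega_iL$ for all $i$. Equivalently,
\[
\cV=\{1+Y\Omega:\Phi(Y)=0\},\qquad\Phi(Y)=Y-Y^*-Y^*\Omega Y .
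\]
Let $\cG\subseteq\cV$ be the subgroup on which the determinant lies in $t^{\Z_\ell}$.

The $\Z_\ell$-module $W=L/uL$ carries the symmetric form $\beta=u^{-1}h\bmod u$, given by $\beta(z,z')=-\sum a_jz_jz'_j$. It is nondegenerate over $\Q_\ell$, and has rank $m\ge3$ modulo $\ell$. Put $Q(x)=\beta(x,x)/2$. Call $x$ \emph{regular} if $\beta(x,\cdot)$ is nonzero modulo $\ell$.

\begin{lemma}\label{skew}
\begin{enumerate}
\item[(a)] Let $c\in\cO$ satisfy $\bar c=t^sc$ for some $s$. Every $x\in c\cO$ with $\bar x=-x$ equals $z-\bar z$ for some $z\in c\cO$. For $c=1$ one can take $z\in u\cO$.
\item[(b)] The form $Q$ is integral. Its regular zeros in $W/\ell W$ span that space and lift to isotropic vectors of $L$. There are isotropic vectors $f,f'\in L_0$ with $h(f,f')=u$.
\end{enumerate}
\end{lemma}

\begin{proof}
As a module for the involution, $c\cO$ is an inverse limit of permutation modules $\Z_\ell[\Z/\ell^N]$. Part (a) holds in each of these, and so in the limit by compactness. For $c=1$, subtract the constant term of $z$.

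By (a), $h(x,x)/(t^{-1}-t)$ is a quadratic form on $L$ over the fixed subring of $\cO$. It reduces to $Q$, so regular zeros lift by Hensel's lemma. Since $m\ge3$, there is a regular isotropic $f\in L_0$. Choose $f'\in L_0$ with $h(f,f')=u$. By (a), adding a multiple of $f$ makes $f'$ isotropic. Finally, if $\bar f,\bar f'$ is a hyperbolic pair in $W/\ell W$ and $x$ is orthogonal to it, then $x+\bar f-Q(x)\bar f'$ is a regular zero. So the regular zeros span.
\end{proof}

Let $P^0\subseteq P$ be the subgroup on which $\lambda_j\in a_j\Z_\ell$ for all $j$.

\begin{proposition}\label{dense}
The image of $P^0$ on $L$ is a dense subgroup of $\cG$.
\end{proposition}

\begin{proof}
By \eqref{action}, every pure braid $g$ is congruent to $1$ modulo $u$. For bad $j$ we have $v_j=(u_jx'-u'x_j)/u$, where $x'$ is a chain and $u'=\partial x'$. So \eqref{action} also gives $gv_j\equiv t^{\lambda_j(g)}v_j\bmod u_jL$. Thus $P^0$ maps into $\cG$.

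Let $\cG_r$ be the subgroup of $\cG$ on which $u^r$ divides $Y$, and put $\sigma_r(g)=u^{-r}Y\bmod u$. This is a homomorphism from $\cG_r$ to $W\otimes W$ with kernel $\cG_{r+1}$. The equation $\Phi(Y)=0$ shows that its values lie in the symmetric tensors $\Sym$ for even $r$, and in the alternating tensors $\Alt$ for odd $r$. For $r\ge1$ the determinant is $1$ modulo $u^2$, hence equals $1$. So for even $r\ge2$ the values lie in
\[
\Sym_0=\{Y\in\Sym:\tr(Y\beta)=0\}.
\]
If $g=1+Y\Omega$ and $g'=1+Y'\Omega$, then
\begin{equation}\label{comm}
[g,g']=1+(Y\Omega Y'-Y'\Omega Y)\,g^*g'^*\,\Omega .
\end{equation}
So the commutator of elements of $\cG_r$ and $\cG_s$ with leading terms $X$ and $X'$ lies in $\cG_{r+s+1}$, and has leading term $\{X,X'\}=X\beta X'-X'\beta X$.

\emph{The layer $r=0$.} Let $l$ be a symmetric integer matrix with $la=0$. Take a pure braid $g$ whose linking numbers are the off-diagonal entries of $l$. Then $\lambda_j(g)=-l_{jj}a_j$, so $g\in P^0$. By \eqref{action},
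\[
gz\equiv z+u\sum_{i,j}l_{ij}z_j(a_jx_i-a_ix_j)=z+u\sum_{i,j}l_{ij}a_jz_jx_i\bmod u^2 .
\]
Hence $\sigma_0(g)$ is the image of $-l$. These images are dense in $\Sym$.

Let $N$ be the closed commutator subgroup of $\cG$. We show by induction on $r\ge1$ that $\sigma_r(N\cap\cG_r)$ is all of $\Alt$ or $\Sym_0$. This gives $N=\cG_1$. The proposition follows, since a closed subgroup of a pro-$\ell$ group which maps onto the abelianization is the whole group.

\emph{Odd $r$.} If $x\in W$ is a regular zero of $Q$, then $xx^T\in\sigma_{r-1}(\cG_{r-1})$. We have
\[
\{xx^T,yy^T\}=\beta(x,y)(xy^T-yx^T).
\]
The vectors $y$ with $\beta(x,y)$ a unit span $W$, and so do the vectors $x$. So we obtain all of $\Alt$.

\emph{Even $r=2s+2$.} Let $x$ be regular and $\beta(x,z)=0$, and choose $y$ with $\beta(x,y)=1$. Then
\begin{equation}\label{first}
\{xx^T,\,yz^T-zy^T\}=xz^T+zx^T .
\end{equation}
For $\ell=2$ these tensors are not enough, and we use a second source. Let $f\in L$ be regular and isotropic. Since $m\ge3$, there are $y,y'\in f^\perp$ with $h(y,y')=u(u\bar u)^s$. By Lemma \ref{skew}(a), there are Eichler transformations $E(f,y,c)$ and $E(f,y',c')$ in $\cG$. The first has $Y=yf^*+fy^*+cff^*$, and the second has the analogous $Y'$. As $u+\bar u=u\bar u$,
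\begin{equation}\label{second}
Y\Omega Y'-Y'\Omega Y=-\big(h(y,y')+\overline{h(y,y')}\big)ff^*=-(u\bar u)^{s+1}ff^* .
\end{equation}
By \eqref{comm}, we obtain the tensor $ff^T$.

It remains to see that the tensors from \eqref{first} and \eqref{second} span $\Sym_0$. A linear map $\Sym\to\F_\ell$ is the same thing as a quadratic form $Q'$ on $W/\ell W$. The module $\Sym_0$ is the kernel of the surjection $\Sym\to\Z_\ell$ corresponding to $Q$. So we must show that a form $Q'$ killing all these tensors is a multiple of $Q$. Let $\beta'$ be its polar form. By \eqref{first}, $\beta'(x,\cdot)=c_x\beta(x,\cdot)$ for every regular $x$. As $\beta$ has rank at least two modulo $\ell$, the scalar $c_x=c$ does not depend on $x$. Hence $Q'-cQ$ is additive. By \eqref{second} it vanishes on the regular zeros of $Q$, and these span. So $Q'=cQ$.
\end{proof}

\begin{lemma}\label{lift}
Every $g\in S_\fb$ is induced by an element of $\cG$ whose determinant lies in $t^{q\Z_\ell}$.
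\end{lemma}

\begin{proof}
By \eqref{defS}, $(g-1)v_i\in\omega_iH_\fb$. So $g$ is induced by $1+Y\Omega$ for some matrix $Y$ over $\cO$. Since $g$ is an isometry, $F$ divides $\omega_i\omega_j\Phi(Y)_{ij}$ for all $i,j$.

Put $I_j=\{z\in\cO:F\mid\omega_jz\}$. Each $\omega_j$ is a unit times $t^{q_j}-1$, with $q_j$ a power of $\ell$. So $I_j$ is either $\cO$ or is generated by $F/(t^{q_j}-1)$. These ideals are totally ordered, and Lemma \ref{skew}(a) applies to them. As $F$ is squarefree, $\Phi(Y)_{ij}$ lies in the larger of $I_i$ and $I_j$. Since $\Phi(Y)^*=-\Phi(Y)$, we can write $\Phi(Y)=Z-Z^*$, where column $j$ of $Z$ has entries in $I_j$. We can also write $\Omega=\Theta-\Theta^*$ with $\Theta\equiv0\bmod u$. The equation
\[
X=-Z+Y^*\Omega X+X^*\Theta X
\]
can be solved by $u$-adic iteration, and column $j$ of the solution has entries in $I_j$. Expanding $\Phi$ gives $\Phi(Y+X)=0$. Moreover $X\Omega\equiv0\bmod F$. Thus $\tilde g=1+(Y+X)\Omega$ lies in $\cV$ and induces $g$.

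Specialize $t$ to a $q$th root of unity. Then $\tilde g$ is trivial on the radical of $h$, and has determinant one on the quotient. So $\xi=\det\tilde g$ lies in $U_0$, where $U_r=1+u^rF\cO$. Also $\xi\bar\xi=1$. We claim that
\[
\xi\in t^{q\Z_\ell}\,\alpha/\bar\alpha\qquad\text{for some }\alpha\in U_0 .
\]
The involution acts on $U_r/U_{r+1}\cong\Z_\ell$ by $(-1)^{r+1}$. So for odd $r$, an element of $U_r$ of norm one lies in $U_{r+1}$. The quotient $U_0/U_1$ is topologically generated by $t^q$. The element $\kappa=t^{-q/2}F$ belongs to $\cO$ and satisfies $\bar\kappa=-\kappa$. For $\alpha=1+\kappa u(u\bar u)^s$ we have $\alpha-\bar\alpha=\kappa(u\bar u)^{s+1}$, so $\alpha/\bar\alpha$ topologically generates $U_{2s+2}/U_{2s+3}$. The claim follows by successive approximation.

Take $f,f'$ as in Lemma \ref{skew}(b). The map which sends $f$ to $\alpha f$ and $f'$ to $\bar\alpha^{-1}f'$, and fixes their orthogonal complement, lies in $\cV$. It is trivial on $H_\fb$ and has determinant $\alpha/\bar\alpha$. Multiply $\tilde g$ by its inverse.
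\end{proof}

\subsection{Monodromy of cyclic covers}

\begin{theorem}\label{main}
If $a$ satisfies $(*)$, the adelic monodromy group of the family is $G(a)$. For every prime $\ell$, the $\Z_\ell$-monodromy is the group defined by the same conditions on $T_\ell J$.
\end{theorem}

\begin{proof}
By Lemma \ref{invariants}, it suffices to show that $S\subseteq\M$. The group $\M^\infty$ lies in $S$. It acts trivially on the principal blocks, where $\M$ acts through pro-$\ell$ groups. By Proposition \ref{nonprincipal}, it maps onto $S_\fb$ for every nonprincipal $\fb$. We first show that it is the product of these groups.

Set aside the block with $(\ell,e,m)=(2,3,3)$, if there is one. Each remaining $S_\fb$ is perfect, and is an extension of the simple group $\bar S_\fb=G_k/Z(G_k)$ by a prosolvable group. So $\bar S_\fb$ is its only simple quotient. Suppose that the maps from $\M^\infty$ to $\bar S_\fb$ and to $\bar S_{\fb'}$ have the same kernel. The resulting isomorphism respects conjugation by $P$. The twist $\tau_{ij}$ acts nontrivially on $\bar S_\fb$ exactly when $i$ and $j$ are good. So the two blocks have the same good indices, and the same $m$.

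If $\ell=\ell'$, the isomorphism is induced by a semilinear map, possibly composed with duality. Then $\rho_{\zeta'}$ is projectively equivalent to $\rho_{\zeta^{\pm\ell^i}}$ for some $i$ and some sign. By Lemma \ref{rigid}, $\fb=\fb'$.

If $\ell\ne\ell'$, the only isomorphism between groups of these types is $\mathrm{PSU}_4(2)\cong\mathrm{PSp}_4(3)$. In that case $C_2$ and $C_3$ have the same six branch points. For each pair of them, $\tau_{ij}$ acts with order three on $\mathrm{PSp}_4(3)$, and so also on $\mathrm{PSU}_4(2)$. Hence $a_i+a_j\not\equiv0\bmod3$. So the six entries are odd and congruent modulo $3$, contrary to $(*)$.

By Goursat's lemma, $\M^\infty$ therefore maps onto $S_\fb\times S_{\fb'}$ for distinct blocks. A subgroup of a finite product of perfect groups which maps onto each pair of factors is the whole product \cite[Lemma 5.2.2]{Ri}. So $\M^\infty$ maps onto the product of all the perfect $S_\fb$. The group that we set aside is prosolvable, and so has no nontrivial quotient in common with this product. Thus $\M^\infty=\prod S_\fb$, the product being over all nonprincipal blocks.

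It remains to show that $\M\cap S$ maps onto the product of the principal $S_\fb$. These are pro-$\ell$ groups for distinct primes $\ell$, so we may treat one at a time. Let $g\in S_\fb$. By Lemma \ref{lift} and Proposition \ref{dense}, $g$ is induced by an element $\gamma$ of the closure of $P^0$ in the profinite completion of $P$, whose determinant on $L$ lies in $t^{q\Z_\ell}$. Since $\cG$ is a pro-$\ell$ group, we may replace $\gamma$ by its pro-$\ell$ part. Then $\lambda_j(\gamma)\in a_j\Z_\ell$ and $\delta(\gamma)\in q\Z_\ell$, viewed as elements of $\widehat\Z$. So $\lambda_j(\gamma)\equiv0\bmod\gcd(a_j,d)$ and $\delta(\gamma)\equiv0\bmod d$. By Lemma \ref{invariants}, $\gamma$ maps into $S$.
\end{proof}

If every $a_i$ is prime to $d$, then $\lambda=0$ and all ramification points are fixed by $A$. Condition \eqref{G1} then says that $g$ fixes the finite group $J^A$ pointwise, that is, $g\equiv1\bmod(1-t)$. This gives the following.

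\begin{corollary}\label{prime}
Let $d$ be an odd prime and $n\ge5$, and let $U_\ell$ be the centralizer of $A$ in $\Sp(T_\ell J)$. The $\Z_\ell$-monodromy is $\{g\in U_\ell:\det_d(g)\in\mu_d\}$ if $\ell\ne d$. If $\ell=d$, it is the subgroup of this group on which $g\equiv1\bmod(1-t)$.
\end{corollary}

If the branch points are not labeled, one adjoins the half twists, which have determinant $-\zeta_d^{a_i}$. So for trielliptic curves of genus at least $3$ and $\ell\ne3$, the unlabeled monodromy is $\{g\in U_\ell:\det_3(g)\in\mu_6\}$.

\begin{corollary}\label{discrete}
Suppose that every $a_i$ is prime to $d$ and that $n\ge2d+1$. The monodromy group on $H_1(C,\Z)$ consists of all symplectic automorphisms $g$ which commute with $A$, satisfy $g\equiv1\bmod(1-t)$, and have $\det_e(g)=\zeta_e^\delta$ for all $e$ and some $\delta$.
\end{corollary}

\begin{proof}
Condition $(*)$ holds. By Theorem \ref{main}, the identity component $\mathbf G$ of the Zariski closure of $\Gamma$ is the product over $e$ of the special unitary groups of the spaces $H\otimes_{\Z[A]}\Q(\zeta_e)$, with a symplectic group for $e=2$. Under our hypotheses, \cite[Thm.~1]{Ve} states that $\Gamma$ is arithmetic and that each factor has $\Q$-rank at least two. Such a factor is simply connected and is defined over a totally real field, so all its arithmetic subgroups are congruence subgroups \cite{BMS,Rag,PR}. Hence $\Gamma$ contains a principal congruence subgroup of $\mathbf G(\Z)$.

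By Theorem \ref{main}, an automorphism $g$ as in the statement is an adelic limit of elements $\gamma\in\Gamma$. The determinants take finitely many values, so $g^{-1}\gamma$ eventually lies in that congruence subgroup. Thus $g\in\Gamma$.
\end{proof}

\begin{remark}\label{sharp}
Neither part of $(*)$ can be dropped. For $d=6$ and $a=(1^6)$, the Hermitian form on the $\Q(\zeta_6)$-part of $H$ is definite. So the monodromy on that part is finite, whereas the image of $G(a)$ is not.

Next, let $4\mid d$ and $a=(1,1,\frac d2-1,\frac d2-1)$. Every nontrivial subcover has four branch points. On the $\Q(\zeta_d)$-part, the twists $\tau_{13}$ and $\tau_{23}$ have order two, and their images generate the projective monodromy group. That group is therefore dihedral, so the monodromy is not open in $G(a)$.
\end{remark}

\end{document}
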